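\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Short proofs of the joints estimate for lines and a $k$-plane,\\ and of the discrete Kakeya-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Carbery and Iliopoulou on joints. The first bounds the number of joints formed by a $k$-plane from $\cP$ and $n-k$ lines from $\cL$ in $\F^n$ by $O_n(|\cL||\cP|^{1/(n-k)})$. We obtain it from a single polynomial vanishing on the planes. The second says that the joints of a set $\cL$ of lines in $\R^3$ satisfy
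\[
\sum_{x\in J}\Big(\sum_{l\in\cL}\chi_l(x)\Big)^{3/2}\lesssim|\cL|^{3/2},
\]
and that, apart from a set obeying a better estimate, those of multiplicity $\lesssim|\cL|^{1/2}$ have nearly planar structure. Our proof uses only linear algebra and elementary properties of polynomials. It works over every field of characteristic zero and gives exactly planar structure.
\end{abstract}

\section{Introduction}

A \textbf{joint} of a finite set $\cL$ of lines in $\F^n$, where $\F$ is a field, is a point lying on $n$ of the lines with linearly independent directions. There are $O_n(|\cL|^{n/(n-1)})$ joints. This is due to Guth and Katz \cite{GK1} in $\R^3$ and to Quilodr\'an \cite{Q} and Kaplan, Sharir and Shustin \cite{KSS} in $\R^n$. For arbitrary fields, and for versions with multiplicities, see Zhang \cite{Zhang} and the references there. Carbery and Iliopoulou \cite{CI} extended the theorem in two directions. We give simpler proofs of both extensions.

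\medskip
\textbf{Multijoints.} The first extension replaces $k$ of the lines at each joint by a $k$-plane. The proof in \cite{CI} introduces auxiliary $(k-1)$-planes, imposes vanishing of high order on them, and develops a calculus of directional Hasse derivatives. Yu and Zhao \cite{YZ} proved the result independently, with a better constant than ours, by choosing orders of vanishing through a variational problem. Tidor, Yu and Zhao \cite{TYZ} extended that method to joints of varieties. We show that no orders of vanishing need to be chosen. It is enough to apply the lowest-order-term argument of Zhang \cite[Section 2]{Zhang} to a polynomial that vanishes on the planes.

\medskip
\textbf{Discrete Kakeya and quasi-extremals.} The second extension weights each joint in $\R^3$ by the number of lines through it, and describes the configurations for which the resulting estimate is nearly sharp. We know of no earlier proof other than that of \cite{CI}. That proof uses polynomial partitioning, the Szemer\'edi--Trotter theorem, bounds for the numbers of critical and flat lines on a surface, and the multijoints theorem. Its central part analyses the interaction between the surfaces belonging to different multiplicities.

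We make two simplifications. First, we show directly that all but $O(|\cL|^{3/2}/k^2+|\cL|/k)$ of the points lying on at least $k$ lines are covered by $O(|\cL|^{1/2}/k)$ planes. The proof needs none of the tools just listed, and it gives the Szemer\'edi--Trotter theorem along the way. Second, these numbers of planes form a geometric series over dyadic $k$, so the families of planes can be nested at no cost. The interaction between multiplicities then takes one paragraph. The final summation within each plane is that of \cite[Lemma 5.8]{CI}.

Over $\R$, the covering statement is a form of the rich-point theorem of Guth and Katz \cite[Theorem 4.5]{GK2}. Similar structural statements, with an $\epsilon$-loss, are in \cite{Guth} and, over $\C$, in \cite{SZ}. Our proof of it draws on the rank method for design matrices \cite{BDWY}, which Dvir and Gopi \cite{DG} combined with the Veronese embedding to place points with many rich lines on a hypersurface of low degree. We use the normalisation of Barthe \cite{Barthe} and Forster \cite{Forster} in place of matrix scaling. Partitioning has also recently been avoided by interpolation with direction variables, in the plane by Lewko \cite{Lewko} and Miao and Xie \cite{MX}, and in three dimensions by Pham, Shen, Tran and Xue \cite{PSTX}. The note \cite{Two} also uses an algebraic substitute for partitioning; we have not been able to compare its proof with our Lemma~\ref{core}. None of these results is assumed below.

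\medskip
\textbf{Notation.} We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$; subscripts show any further dependence. Given a set $\cL$ of lines, $r(x)=\sum_{l\in\cL}\chi_l(x)$ is the number of them through $x$, and $x$ is \emph{$k$-rich} if $r(x)\ge k$. The letter $k$ denotes a dimension in Theorem~\ref{multi} and its proof, and a multiplicity in connection with Theorem~\ref{kakeya}.

\subsection{Statement of results}

\begin{theorem}[Multijoints estimate]\label{multi}
Let $\F$ be any field and let $1\le k<n$. Let $\cL$ be a finite set of lines and $\cP$ a finite set of $k$-planes in $\F^n$. Let $J$ be the set of points lying on a member of $\cP$ and on $n-k$ members of $\cL$ whose directions together span $\F^n$. Then
\[
|J|\le n\,|\cL|\,|\cP|^{1/(n-k)}.
\]
\end{theorem}

Taking $\cL=\cL_1\cup\dots\cup\cL_{n-k}$ gives \cite[Theorem 1.1]{CI}. For the second theorem we recall the terminology of \cite{CI}.

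\begin{definition}
Let $\cL$ be a finite set of lines in $\F^3$. A set of points has \emph{planar structure} if it can be partitioned into sets $J_\Pi\subseteq\Pi$, indexed by planes, so that the families
\[
\cL_\Pi=\{l\in\cL:\ l\subseteq\Pi,\ l\cap J_\Pi\ne\emptyset\}
\]
have the following properties:
\begin{itemize}
\item[P1)] each $x\in J_\Pi$ lies on $\gtrsim r(x)$ lines of $\cL_\Pi$;
\item[P2)] no line belongs to two of the families $\cL_\Pi$.
\end{itemize}
A set has \emph{nearly planar structure} if it has a subset with planar structure that contains a fixed positive proportion of each of its level sets $\{2^j\le r(x)<2^{j+1}\}$.
\end{definition}

Planar structure passes to subsets, and it implies nearly planar structure.

\begin{theorem}[Discrete Kakeya-type theorem]\label{kakeya}
Let $\F$ have characteristic zero, and let $J$ be the set of joints of a set $\cL$ of $L$ distinct lines in $\F^3$. Then
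\begin{equation}\label{main}
\sum_{x\in J}r(x)^{3/2}\lesssim L^{3/2}.
\end{equation}
Moreover, there is a set $E\subseteq J$ such that $J\setminus E$ has planar structure, with constant $2/3$ in \textup{P1)}, and
\begin{equation}\label{weak}
\#\{x\in E:\ r(x)\ge\lambda\}\lesssim\frac{L^{3/2}}{\lambda^2}+\frac L\lambda\qquad\text{for all }\lambda\ge1.
\end{equation}
In particular, fix $c>0$ and split $\tilde J=\{x\in J:r(x)\le cL^{1/2}\}$ into $J_{\rm good}=\tilde J\cap E$ and $J_{\rm bad}=\tilde J\setminus E$. Then $J_{\rm bad}$ has planar structure, and for every $0<\epsilon<1/2$,
\begin{equation}\label{good}
\sum_{x\in J_{\rm good}}r(x)^{2-\epsilon}\lesssim_{c,\epsilon}L^{3/2}.
\end{equation}
\end{theorem}

For $\F=\R$ this contains \cite[Theorem 1.6]{CI}, where the decomposition depends on $\epsilon$ and $J_{\rm bad}$ is only shown to have nearly planar structure. The more detailed \cite[Theorem 5.2]{CI} is recovered in Remark~\ref{levels}.

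\begin{remark}
Two extensions of \eqref{main} are anticipated in \cite[Remark 1.9]{CI}. One is to fields of characteristic zero, and is proved here. The other is to $\R^n$, with exponent $n/(n-1)$. This one is false for $n\ge4$; see Remark~\ref{higher}.
\end{remark}

\subsection{Outline of the paper}

Sections~\ref{s2} and~\ref{s3} prove Theorem~\ref{multi}. Independently of these, Section~\ref{s4} proves the covering statement and Section~\ref{s5} deduces Theorem~\ref{kakeya}.

\section{Preliminaries for the multijoints Theorem~\ref{multi}}\label{s2}

Polynomials are formal. We say that $p$ \emph{vanishes on} a $k$-plane if its composition with an affine parametrisation of the plane is the zero polynomial. The \emph{multiplicity} of $p\ne0$ at $x$ is the least degree of a monomial occurring in $p$ in affine coordinates centred at $x$. Neither notion depends on the choice of parametrisation or coordinates.

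\begin{lemma}\label{count}
Let $\cP$ be a finite set of $k$-planes in $\F^n$, and let $D=\lfloor n|\cP|^{1/(n-k)}\rfloor$. Some non-zero polynomial of degree at most $D$ vanishes on every member of $\cP$.
\end{lemma}

\begin{proof}
Each plane imposes $\binom{D+k}{k}$ linear conditions on $\binom{D+n}{n}$ coefficients, and
\[
\binom{D+n}{n}\Big/\binom{D+k}{k}=\prod_{i=k+1}^n\Big(1+\frac Di\Big)\ge\Big(1+\frac Dn\Big)^{n-k}>|\cP|.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{multi}}\label{s3}

Take $D$ and a polynomial $p$ as in Lemma~\ref{count}. We claim that every non-empty $J'\subseteq J$ meets some line of $\cL$ in at least one and at most $D$ points. Deleting these points and repeating then exhausts $J$ and uses each line at most once, so $|J|\le D|\cL|$, as required.

Choose $x\in J'$ at which the multiplicity $\mu$ of $p$ is least. Take coordinates centred at $x$ in which the $n-k$ lines forming the joint are the first $n-k$ axes, and the $k$-plane is spanned by the other axes. Consider a monomial of degree $\mu$ occurring in $p$. Since $p$ vanishes on the plane, this monomial involves one of the first $n-k$ coordinates. Call that coordinate $t$, its axis $l\in\cL$, and the remaining $n-1$ coordinates $w$. Writing
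\[
p=\sum_\beta p_\beta(t)\,w^\beta,
\]
we have found a multi-index $\beta$ with $p_\beta\ne0$ and $|\beta|<\mu$.

If $(t_0,0)\in J'\cap l$, then $p_\beta(t_0)$ is the coefficient of $w^\beta$ in the expansion of $p$ about $(t_0,0)$. It is zero, because $p$ has multiplicity at least $\mu$ there. Hence $1\le|J'\cap l|\le\deg p_\beta\le D$.\qed

\section{Preliminaries for the discrete Kakeya-type Theorem~\ref{kakeya}}\label{s4}

In this section we work over $\C$, with the standard Hermitian inner product.

\subsection{Placing rich points on a hypersurface}

The first lemma is a weak form of the radial isotropic position of \cite{Barthe,Forster}.

\begin{lemma}\label{balance}
Suppose that the family $(v_x)_{x\in X}$ of vectors in $\C^N$ is a disjoint union of $t\ge1$ bases. There is an invertible matrix $A$ such that the unit vectors $u_x=Av_x/\|Av_x\|$ satisfy
\[
\sum_{x\in X}|\langle u_x,w\rangle|^2\le2t\qquad\text{for every unit vector }w.
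\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_t\subseteq X$ index the bases. For invertible $A$ put
\[
\Phi(A)=\prod_{i=1}^t\big|\det(u_x)_{x\in B_i}\big|^2.
\]
Then $0<\Phi\le1$ by Hadamard's inequality. Since $e>2$, we can choose $A$ with $(e/2)\Phi(A)>\sup\Phi$.

Given a unit vector $w$, put $s_x=|\langle u_x,w\rangle|^2$. Let $T$ be the linear map that fixes $w^\perp$ pointwise and sends $w$ to $w/\sqrt2$. Then $|\det T|^2=1/2$ and $\|Tu_x\|^2=1-s_x/2\le e^{-s_x/2}$, so
\[
\frac{\Phi(TA)}{\Phi(A)}=2^{-t}\prod_{x\in X}\|Tu_x\|^{-2}\ge2^{-t}\exp\Big(\frac12\sum_{x\in X}s_x\Big).
\]
If $\sum s_x>2t$, this exceeds $(e/2)^t\ge e/2$, contrary to the choice of $A$.
\end{proof}

Given a degree $d$ and a finite set $S$ of points, call a line \emph{heavy for $S$} if it contains more than $2d$ points of $S$. A polynomial of degree at most $d$ that vanishes on $S$ vanishes on every heavy line.

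\begin{lemma}\label{core}
Let $\cL$ be a set of $L$ lines in $\C^n$, and let $k\ge3$ and $d\ge0$ be integers such that
\begin{equation}\label{degree}
N:=\binom{n+d}{n}\ge\frac{4L(d+1)}{k^2}.
\end{equation}
There is a set $S$, consisting of all but at most $8L(d+1)/k$ of the $k$-rich points, such that
\begin{itemize}
\item[\textup{(a)}] some non-zero polynomial of degree at most $d$ vanishes on $S$;
\item[\textup{(b)}] each point of $S$ lies on at least three lines that are heavy for $S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\C^n$, let $v_x\in\C^N$ list the values at $x$ of the monomials of degree at most $d$. Take a maximal collection of disjoint sets of $k$-rich points, each of which indexes a basis of $\C^N$. Suppose there are $t$ of them, with union $X$, so that $|X|=tN$. The vectors of the remaining $k$-rich points do not span $\C^N$, so these points satisfy (a). We claim that
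\begin{equation}\label{X}
|X|\le 2L(d+1)/k.
\end{equation}

We may assume $t\ge1$. Take the vectors $u_x$ of Lemma~\ref{balance}, and put $m_l=|X\cap l|$ and $I=\sum_{l\in\cL}m_l\ge k|X|$. Along a line, $v_x$ is a polynomial of degree at most $d$ in the parameter. So the Gram matrix of $(u_x)_{x\in X\cap l}$ has rank at most $d+1$, and its trace is $m_l$. Cauchy--Schwarz applied to its eigenvalues gives
\[
m_l^2\le(d+1)\sum_{x,y\in X\cap l}|\langle u_x,u_y\rangle|^2.
\]
Now sum over $l$. The terms with $x=y$ contribute $I$ to the double sum. Each pair $x\ne y$ occurs for at most one line, so by Lemma~\ref{balance} the other terms contribute at most $2t|X|\le2tI/k$. Therefore
\[
I^2\le L\sum_l m_l^2\le L(d+1)(1+2t/k)\,I.
\]
Using $t=|X|/N$ and \eqref{degree}, we get
\[
k|X|\le I\le L(d+1)+\frac{2L(d+1)}{kN}|X|\le L(d+1)+\frac k2|X|,
\]
which is \eqref{X}.

To arrange (b), start with the $k$-rich points outside $X$. As long as some point of the current set lies on fewer than three lines heavy for that set, delete it, and charge it to each non-heavy line of $\cL$ through it. Each deletion makes at least $k-2\ge k/3$ charges. Each line is charged at most $2d$ times, since it has at most $2d$ points left when it is first charged. So at most $6dL/k$ points are deleted, and the remaining set $S$ is as required.
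\end{proof}

\subsection{From a surface to planes}

The next lemma is a variant of the flat line arguments of \cite{GK1,EKS}. Choosing a polynomial of least degree, as in \cite{Q,KSS}, makes it unnecessary to count flat or critical lines.

\begin{lemma}\label{planes}
A finite set $S\subseteq\C^3$ satisfying \textup{(a)} and \textup{(b)} is covered by at most $d$ planes.
\end{lemma}

\begin{proof}
Let $f\ne0$ be a polynomial of least degree vanishing on $S$, so that $\deg f\le d$. Write $f=gh$, where $h$ is a product of polynomials of degree one and $g$ has no factor of degree one. It suffices to show that $g$ is constant.

Suppose not, and choose $i$ with $\partial_ig\ne0$. By minimality, $h\,\partial_ig$ is non-zero at some $x\in S$. Then $h(x)\ne0$, so $g(x)=0$ and $\partial_if(x)=h(x)\partial_ig(x)\ne0$. Let $l$ be a heavy line through $x$. We shall show that $f$ vanishes on a plane containing $l$. The equation of that plane then divides $h$, contradicting $h(x)\ne0$.

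Choose coordinates in which $l$ is the $x_1$-axis. Since $f$ vanishes on $l$,
\[
f=a(x_1)\,x_2+b(x_1)\,x_3+q,
\]
where $a$ and $b$ have degree less than $d$, and every monomial of $q$ has degree at least two in $(x_2,x_3)$. As $\nabla f(x)\ne0$, the polynomials $a$ and $b$ are not both zero.

We claim that $W=a'b-ab'$ vanishes at $s$ whenever $(s,0,0)\in S$. This is clear if $a(s)=b(s)=0$. Otherwise, take two heavy lines through $(s,0,0)$ other than $l$. Since $f$ vanishes on them, their directions are annihilated by $\nabla f(s,0,0)=(0,a(s),b(s))$. They can therefore be written as $(\alpha,b(s),-a(s))$, with two different values of $\alpha$. The coefficient of $\tau^2$ in
\[
f\big(s+\tau\alpha,\ \tau b(s),\ -\tau a(s)\big)
\]
is $\alpha W(s)$ plus a term, coming from $q$, that does not depend on $\alpha$. It vanishes for both values of $\alpha$, so $W(s)=0$.

Thus $W$ has more than $2d$ roots, and so $W=0$. This means that $a$ and $b$ are linearly dependent over $\C$. After a linear change of $(x_2,x_3)$ we may assume that $a=0$ and $b\ne0$. More than $d$ points $(s,0,0)\in S$ have $b(s)\ne0$. Through each of them passes a heavy line other than $l$, with direction of the form $(\alpha,b(s),0)$. These lines lie in the plane $x_3=0$, and they are distinct because they meet $l$ at distinct points. So $f$ vanishes on more than $d$ lines of this plane, and hence on the whole plane.
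\end{proof}

\subsection{Rich points in two and three dimensions}

Part (i) below is the Szemer\'edi--Trotter theorem \cite{ST}, which over $\C$ is due to T\'oth \cite{Toth} and Zahl \cite{Zahl}.

\begin{proposition}\label{rich}
Let $k\ge3$ be an integer.
\begin{itemize}
\item[\textup{(i)}] A set of $L$ lines in $\C^2$ has $\lesssim L^2/k^3+L/k$ points that are $k$-rich.
\item[\textup{(ii)}] For any set of $L$ lines in $\C^3$, there is a set of at most $5L^{1/2}/k$ planes that covers all but $\lesssim L^{3/2}/k^2+L/k$ of the $k$-rich points.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $d=\lfloor8L/k^2\rfloor$. Then $N/(d+1)=(d+2)/2\ge4L/k^2$, so Lemma~\ref{core} applies, and it suffices to show that $S$ is empty. Otherwise there is a heavy line, and by (b) it is crossed by more than $2d$ other heavy lines. The polynomial in (a) vanishes on all of these, which is impossible in the plane.

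(ii) Take $d=\lfloor5L^{1/2}/k\rfloor$. Then $N/(d+1)=(d+2)(d+3)/6\ge4L/k^2$. Apply Lemmas~\ref{core} and~\ref{planes}.
\end{proof}

\section{Proof of Theorem~\ref{kakeya}}\label{s5}

We may assume that $\F=\C$. Indeed, the lines are defined over a finitely generated subfield $K$ of $\F$, and $K$ embeds in $\C$. A point lying on two of the lines, or a plane containing two of them, is also defined over $K$. Only such points and planes occur in the structure constructed below, and incidence and linear independence are unaffected by field extension.

Throughout the proof $k$ and $k'$ range over $3,6,12,24,\dots$. The sets
\[
J_k=\{x\in J:\ k\le r(x)<2k\}
\]
partition $J$, and they are empty for $k>L$.

\medskip
\textbf{Step 1: Nested families of planes.} Let $\cP_k$ be the set of planes given by Proposition~\ref{rich}(ii), and put $\cQ_k=\bigcup_{k'\ge k}\cP_{k'}$. Then
\[
|\cQ_k|\le10L^{1/2}/k,\qquad\text{and}\qquad\cQ_{k'}\subseteq\cQ_k\ \text{ whenever }k\le k'.
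\]

\textbf{Step 2: The exceptional set.} Put a point $x\in J_k$ into $E$ if either
\begin{itemize}
\item $x$ lies on no plane of $\cQ_k$, or
\item $x$ lies on a plane $\Pi\in\cQ_k$, and at least $r(x)/3$ of the lines of $\cL$ through $x$ are not contained in $\Pi$.
\end{itemize}
Points of the first kind are counted by Proposition~\ref{rich}(ii). A point of the second kind equals $l\cap\Pi$ for at least $k/3$ pairs $(l,\Pi)\in\cL\times\cQ_k$, so there are at most $3L|\cQ_k|/k$ such points. Hence
\begin{equation}\label{Ek}
|E\cap J_k|\lesssim\frac{L^{3/2}}{k^2}+\frac Lk.
\end{equation}
Summing over $k>\lambda/2$ gives \eqref{weak}. For $k\le cL^{1/2}$, the right side of \eqref{Ek} is $\lesssim_cL^{3/2}/k^2$. So the sum in \eqref{good} is $\lesssim_cL^{3/2}\sum_kk^{-\epsilon}\lesssim_{\epsilon}L^{3/2}$, which proves \eqref{good}.

\medskip
\textbf{Step 3: The set $J\setminus E$ has planar structure.} Let $x\in J_k\setminus E$. Then $x$ lies on a plane of $\cQ_k$, and every such plane contains more than $2r(x)/3$ of the lines through $x$. Any two such planes share more than $r(x)/3\ge1$ lines, and so coincide. Thus $x$ lies on \emph{exactly one} plane $\Pi(x)\in\cQ_k$. The sets
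\[
J_\Pi=\{x\in J\setminus E:\ \Pi(x)=\Pi\}
\]
partition $J\setminus E$ and satisfy P1) with constant $2/3$.

For P2), suppose that $l\in\cL_\Pi\cap\cL_{\Pi'}$. Then $l$ contains points $x\in J_\Pi\cap J_k$ and $x'\in J_{\Pi'}\cap J_{k'}$ for some $k$ and $k'$, and by symmetry we may assume $k\le k'$. Now $\Pi'\in\cQ_{k'}\subseteq\cQ_k$ and $x\in l\subseteq\Pi'$. By uniqueness, $\Pi'=\Pi(x)=\Pi$.

\medskip
\textbf{Step 4: The discrete Kakeya estimate.} By \eqref{Ek},
\[
\sum_{x\in E}r(x)^{3/2}\lesssim\sum_{k\le L}\big(L^{3/2}k^{-1/2}+Lk^{1/2}\big)\lesssim L^{3/2}.
\]
For $J\setminus E$ we argue as in \cite[Lemma 5.8]{CI}. Fix $\Pi$ with $J_\Pi\ne\emptyset$, and put $L_\Pi=|\cL_\Pi|$. Each point of $J_\Pi$ is a joint, so it lies on a line of $\cL$ that meets $\Pi$ nowhere else. Hence $|J_\Pi|\le L$. Each point of $J_\Pi\cap J_k$ lies on at least $2k/3+1\ge3$ lines of $\cL_\Pi$. Together with Proposition~\ref{rich}(i), these facts give
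\[
|J_\Pi\cap J_k|\lesssim\min\Big(L,\frac{L_\Pi^2}{k^3}\Big)+\frac{L_\Pi}k.
\]
Put $\theta_k=L^{1/2}k^{3/2}/L_\Pi$. These numbers form a geometric progression with ratio $2^{3/2}$, so
\[
\sum_{x\in J_\Pi}r(x)^{3/2}\lesssim L_\Pi L^{1/2}\sum_k\min(\theta_k,\theta_k^{-1})+L_\Pi\sum_{k\le L}k^{1/2}\lesssim L_\Pi L^{1/2}.
\]
Finally, $\sum_\Pi L_\Pi\le L$ by P2), and summing over $\Pi$ completes the proof of \eqref{main}.\qed

\begin{remark}\label{levels}
In \cite[Theorem 5.2]{CI}, the sets $J_{\rm good}$ and $J_{\rm bad}$ are unions of whole level sets $\{x\in J:\lambda\le r(x)<2\lambda\}$, where $\lambda\le cL^{1/2}$ is a power of two. A level is declared bad if it has more than $CL^{3/2}\lambda^{-2+\epsilon/2}$ points, for a large constant $C$. The good levels satisfy \eqref{good} by summing a geometric series. If $C$ is large enough, \eqref{weak} shows that at least half of each bad level lies in $J\setminus E$. So the union of the bad levels has nearly planar structure, as that theorem asserts.
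\end{remark}

\begin{remark}\label{higher}
In the plane $\R^2\times\{0\}\subseteq\R^n$, take the $m^3$ integer points of $[1,m]\times[1,m^2]$, and the lines $x_2=ax_1+b$ with integers $1\le a\le m$ and $|b|\le m^2$. Each of the points lies on $m$ of these lines. Through each point add the $n-2$ lines parallel to the remaining axes. For $m\ge2$ all the points are joints, and
\[
\sum_{x\in J}r(x)^{n/(n-1)}\ge m^{3+n/(n-1)},\qquad\text{while}\qquad L^{n/(n-1)}\lesssim_n m^{3+3/(n-1)}.
\]
So the analogue of \eqref{main} with exponent $n/(n-1)$ fails for every $n\ge4$.
\end{remark}

\end{document}
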